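\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,parskip}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cH}{\mathcal{H}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\title{Unavoidable induced subgraphs, girth\\ and a linear chromatic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

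\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $F$ be a graph with an edge. We construct graphs of arbitrarily large chromatic number whose $F$-free induced subgraphs are all $(\ceil{3\chi(F)/2}+1)$-colourable, and which have the same clique number as $F$ and, if $F$ has a cycle, the same girth. This proves a conjecture of Gir\~ao, Illingworth, Powierski, Savery, Scott, Tamitegama and Tan, and replaces their bound $O(\abs{V(F)}^9)$ by one that is optimal up to a factor of $3/2+o(1)$. For bipartite $F$ we show that three colours suffice, and we determine the optimal constant exactly. We also reduce a cubic bound of Bria\'nski, Davies and Walczak on $\chi$-bounding functions to a linear one, and prove that the family of $k$-colourable graphs is durable.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a graph has huge chromatic number but no large clique. How much of its local structure can be discarded, by deleting vertices, while the chromatic number stays large? This question comes up throughout the study of $\chi$-boundedness (see~\cite{SS20}), where one would like to pass to a simpler induced subgraph before starting work. Galvin and R\"odl, and independently Esperet, conjectured that triangles can always be discarded. Carbonero, Hompe, Moore and Spirkl~\cite{CHMS} refuted this by finding $K_4$-free graphs of unbounded chromatic number whose triangle-free induced subgraphs are $4$-colourable, and Bria\'nski, Davies and Walczak~\cite{BDW} did the same for larger cliques. It was then shown that no graph with an edge can always be discarded. Throughout, \emph{$F$-free} means having no induced subgraph isomorphic to $F$.

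\begin{theorem}[Gir\~ao, Illingworth, Powierski, Savery, Scott, Tamitegama and Tan~\cite{GIPSSTT}]\label{thm:old}
Let $F$ be a graph with an edge. For some integer $c$, the graphs with clique number $\omega(F)$ whose $F$-free induced subgraphs are all $c$-colourable have unbounded chromatic number.
\end{theorem}

Write $c(F)$ for the least such $c$. The graphs in question eventually contain $F$, and hence its proper induced subgraphs, so $c(F)\geq\chi(F)-1$. The known upper bounds are much larger: $O(\abs{V(F)}^9)$ in general~\cite{GIPSSTT} and $O(k^3)$ for $F=K_k$~\cite{BDW}. It is asked in~\cite[Section~8]{GIPSSTT} whether $c(F)$ can be bounded in terms of $\chi(F)$ alone, and a conjecture of Ne\v{s}et\v{r}il that $c(F)\leq\chi(F)$ is recorded there. The same section conjectures that Theorem~\ref{thm:old} holds with girth in place of clique number. The version for odd girth is proved in~\cite{GIPSSTT}, but that construction creates many $4$-cycles, and even the case $F=C_5$ of the conjecture was left open.

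In this paper we prove the girth conjecture and a linear bound on $c(F)$ with a single construction. Say that $G$ is \emph{$g$-locally $F$} if every $2$-connected induced subgraph of $G$ with at most $g$ vertices is isomorphic to an induced subgraph of $F$. If $G$ also contains $F$ and $g>\abs{V(F)}$, then $G$ has the clique number of $F$, its girth (if $F$ has a cycle) and its odd girth (if $F$ is not bipartite).

\begin{theorem}\label{thm:main}
Let $F$ be a graph with an edge and let $g$ be a positive integer. There are graphs of arbitrarily large chromatic number that are $g$-locally $F$ and whose $F$-free induced subgraphs all have chromatic number at most $\ceil{3\chi(F)/2}+1$.
\end{theorem}

Thus
\[
\chi(F)-1\leq c(F)\leq\ceil*{\tfrac32\chi(F)}+1,
\]
which determines the order of magnitude of $c(F)$ for every $F$. For bipartite graphs we can remove the gap altogether.

\begin{theorem}\label{thm:bip}
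Let $F$ be a bipartite graph with an edge and let $g$ be a positive integer. There are graphs of arbitrarily large chromatic number that are $g$-locally $F$ and whose $F$-free induced subgraphs are all $3$-colourable.
\end{theorem}

\begin{corollary}\label{cor:exact}
Let $F$ be a bipartite graph with an edge. Then $c(F)=1$ if $F=K_2$, $c(F)=2$ if $F$ is any other disjoint union of paths, and $c(F)=3$ otherwise.
\end{corollary}

The lower bounds here are elementary. They show that Ne\v{s}et\v{r}il's conjecture needs an exception for bipartite graphs, and Theorem~\ref{thm:bip} shows that it is wrong there by only one. The closest earlier result is due to Nguyen and Walczak~\cite{NW}, who sharpened Kohlmeyer and Kruer's solution of the Erd\H{o}s--Hajnal problem on subgraphs of large girth. For $s\geq t\geq2$ they obtain triangle-free graphs of large chromatic number in which every subgraph, induced or not, that has no $K_{s,t}$ is $(t+1)$-colourable. This gives $c(K_{s,t})\leq t+1$.

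Our method can also treat all cliques at once. The next statement was proved in~\cite{BDW} with the bound $\binom{3\omega(H)+1}{3}$, and it is noted there that substantial progress would need a new construction.

\begin{theorem}\label{thm:cliques}
For every $\omega\geq2$ there are graphs with clique number $\omega$ and arbitrarily large chromatic number in which every induced subgraph $H$ with $\omega(H)<\omega$ satisfies $\chi(H)\leq\floor{3\omega(H)/2}+3$.
\end{theorem}

Unlike the constructions in~\cite{BDW,CHMS,GIPSSTT}, ours is random. We take many independent sets of equal size and scatter copies of $F$ among them, with densities that vary enormously from one group of sets to the next. An $F$-free set of vertices then has a natural colouring which fails only on a very sparse family of copies, and we repair it there. Placing copies of $F$ on the edges of a hypergraph of large girth goes back to Ne\v{s}et\v{r}il and R\"odl~\cite{NR76}. Random graphs with widely separated scales appear in work of Pyber, R\"odl and Szemer\'edi~\cite{PRS} and of Janzer, Steiner and Sudakov~\cite{JSS}. The model nearest to ours is the one with which Liu and Meng~\cite{LM} recently disproved the El-Zahar--Erd\H{o}s conjecture. They too use equal parts with an ordered sequence of densities, together with a dichotomy between large sets and sparse subgraphs, and our Lemma~\ref{lem:base} can be viewed as a hypergraph counterpart of their random lemma. The arrangements of the scales and the colouring arguments used here are different.

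Section~\ref{sec:base} sets up the random construction and a list colouring lemma. We prove Theorem~\ref{thm:main} for nonbipartite graphs, together with Theorem~\ref{thm:cliques}, in Section~\ref{sec:main}. Bipartite graphs are treated in Section~\ref{sec:bip}. Section~\ref{sec:classes} gives applications to hereditary classes and infinite families, and Section~\ref{sec:conclusion} describes what remains open.

\section{Random blocks at many scales}\label{sec:base}

Write $[n]=\{1,\dots,n\}$. A \emph{template} consists of a finite set $P$, a positive integer $m$ and a finite nonempty set of types. A \emph{type} $\tau$ consists of a graph $F_\tau$ with an edge, a proper colouring $\theta_\tau\colon V(F_\tau)\to P$, and a \emph{level} in $[m]$. Given disjoint sets $V_p$ $(p\in P)$, called \emph{parts}, with union $V$, a \emph{block} of type $\tau$ is a copy of $F_\tau$ in which each vertex $y$ is placed in $V_{\theta_\tau(y)}$. A block has the level of its type, and we often identify it with its vertex set. A \emph{cycle} of length $s\geq2$ in a family of blocks consists of distinct blocks $e_1,\dots,e_s$ and distinct vertices $v_1,\dots,v_s$ with $v_i\in e_i\cap e_{i+1}$, indices being taken modulo $s$.

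Let $\cB$ be a family of blocks and let $Y\subseteq V$. A \emph{joint} is a vertex of $Y$ lying in at least two blocks of $\cB$. A \emph{leaf} is a block containing at most one joint. A \emph{thread} is a sequence $v_0,e_1,v_1,\dots,e_4,v_4$ of distinct joints and blocks such that the joints in $e_i$ are exactly $v_{i-1}$ and $v_i$, and each of $v_1,v_2,v_3$ lies in exactly two blocks of $\cB$. We call a family \emph{sparse} if each of its nonempty subfamilies has a leaf or a thread, for every choice of $Y$.

\subsection{The construction}

All parts will have the same size $N$, and we will have numbers $x_1\geq\dots\geq x_m$ and a family $\cH$ of blocks. For $X\subseteq V$ write $X_p=X\cap V_p$. Relative to $X$, we make two definitions.
\begin{itemize}
\item An index $p$ is \emph{dead at level $t$} if $\abs{X_p}<N/x_t$, and \emph{alive at level $t$} otherwise. Once dead, it stays dead at all greater levels.
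\item A block $e\in\cH$ is \emph{$r$-close} if for some level $t$ there is a sequence $e_1,\dots,e_s=e$ of at most $r$ blocks of $\cH$, all of level greater than $t$, such that consecutive blocks intersect and $e_1$ meets $X_p$ for some $p$ that is dead at level $t$.
\end{itemize}

\begin{lemma}\label{lem:base}
For every template and all positive integers $g\geq4$, $r$ and $q$, we can choose $N$, numbers $x_1\geq\dots\geq x_m\geq q$ and a family $\cH$ of blocks such that the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\cH$ has no cycle of length at most $g$.
\item If $X\subseteq V$, $\tau$ is a type of level $t$, and every index in the image of $\theta_\tau$ is alive at level $t$, then $X$ contains a block of $\cH$ of type $\tau$.
\item For every $X\subseteq V$, the $r$-close blocks form a sparse family.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the number of types and $f$ the largest order of a graph $F_\tau$. Put $\eta=1/20$ and $A=80(f+2)(g+r)$. For a large integer $x$, let
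\[
x_t=x^{A^{m-t}}\quad(0\leq t\leq m),\qquad N=x_0.
\]
In particular $x_t=x_{t+1}^A$. All asymptotics are as $x\to\infty$.

For each type $\tau$, of level $t$ say, choose $x_t^{f+1}N$ maps $e\colon V(F_\tau)\to V$, which we call \emph{tuples}. The value $e(y)$ at each \emph{position} $(e,y)$ is chosen uniformly from $V_{\theta_\tau(y)}$, independently of all others. For a set $\cB$ of tuples, let $\rho(\cB)$ be the number of its positions minus the number of distinct values they take. Call $\cB$ \emph{thin} if, for every $t$, it has at most $N/x_t^{A/2}$ tuples of level $t$. We show that the following hold with probability $1-o(1)$.
\begin{enumerate}[label=(\roman*)]
\item We can delete fewer than $N$ tuples so that the rest are injective and have no cycle of length at most $g$.
\item For all $X$ and $\tau$ as in (b), at least $N$ tuples of type $\tau$ have their image in $X$.
\item For every $t$, each vertex lies in at most $x_t^{f+2}$ tuples of level at least $t$.
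\item Every nonempty thin set $\cB$ satisfies $\rho(\cB)<(1+\eta)\abs{\cB}$.
\end{enumerate}

There are at most $Tx_1^{f+1}N$ tuples. So the expected number of noninjective tuples and cycles of length at most $g$ is at most $\sum_{s=1}^g(Tf^2x_1^{f+1})^s=o(N)$, and (i) follows from Markov's inequality. For fixed $X$ and $\tau$, the number of tuples in (ii) is binomial with mean at least $x_tN$. By Chernoff's inequality it is below $N$ with probability at most $\exp(-xN/8)$, and there are at most $T2^{\abs{P}N}$ choices of $X$ and $\tau$. For a fixed vertex and level, the number in (iii) is a sum of independent indicators with mean at most $Tfx_t^{f+1}$. It exceeds $x_t^{f+2}$ with probability at most $2^{-x}$, and the number of choices is polynomial in $x$.

For (iv), fix a thin set $\cB$ with $b_t$ tuples of level $t$ and $b$ tuples in all, and note that $b\leq mN/x$. Reveal its positions one at a time. Each repeats an earlier value with conditional probability at most $fb/N$, so
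\[
\mathbb{P}\bigl(\rho(\cB)\geq(1+\eta)b\bigr)\leq2^{fb}(fb/N)^{(1+\eta)b}.
\]
When $b_t>0$, thinness gives $x_t^{f+1}\leq(N/b_t)^{2(f+1)/A}\leq(N/b_t)^{\eta/2}$. Hence the number of sets with these values of $b_1,\dots,b_m$ is at most
\[
\prod_{t\colon b_t>0}\Bigl(\frac{3Tx_t^{f+1}N}{b_t}\Bigr)^{b_t}
\leq(3T)^b\prod_{t\colon b_t>0}\Bigl(\frac N{b_t}\Bigr)^{(1+\eta/2)b_t}
\leq(3T)^b\Bigl(\frac{mN}b\Bigr)^{(1+\eta/2)b},
\]
where the last step uses the concavity of the logarithm. At most $m^b$ sequences $b_1,\dots,b_m$ have sum $b$. So, for a constant $K$ independent of $x$, the probability that (iv) fails is at most
\[
\sum_{1\leq b\leq mN/x}\bigl(K(b/N)^{\eta/2}\bigr)^b\leq\sum_{b\geq1}\bigl(K(m/x)^{\eta/2}\bigr)^b=o(1).
\]

Fix a large $x\geq q$ and an outcome satisfying (i)--(iv), and let $\cH$ consist of the blocks given by the tuples that survive the deletion in (i). Then (a) and (b) hold, and it remains to prove (c).

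Fix $X$. By (iii), the number of blocks whose $r$-closeness is witnessed by a given level $t<m$ is at most
\[
\frac{\abs{P}N}{x_t}\cdot r\bigl(fx_{t+1}^{f+2}\bigr)^r\leq\frac{N}{m\,x_{t+1}^{A/2}},
\]
since $x_t=x_{t+1}^A$ and $r(f+2)<A/2$. An $r$-close block of level $s$ is witnessed by some $t<s$. Summing over these $t$ shows that the $r$-close blocks form a thin set.

Let $\cB$ be a family of $b\geq1$ of these blocks, let $Y\subseteq V$, and suppose that there is no leaf. The incidence graph $\Gamma$ between the blocks of $\cB$ and the joints has minimum degree at least two, and by (iv)
\[
\abs{E(\Gamma)}-\abs{V(\Gamma)}=\sum_{\text{joints }v}(\deg_\Gamma v-1)-b\leq\rho(\cB)-b<\eta b.
\]
If some component of $\Gamma$ is a cycle, then it has at least five blocks by (a), and so it contains a thread. Suppose not. The sum of $\deg_\Gamma z-2$ over all nodes $z$ is less than $2\eta b$, so there are fewer than $2\eta b$ nodes of degree at least three, and their degrees sum to less than $6\eta b$. Deleting them leaves fewer than $3\eta b$ paths, which together contain more than $(1-2\eta)b$ blocks. One of these paths has more than $(1-2\eta)/(3\eta)=6$ blocks, and therefore contains a thread.
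\end{proof}

The \emph{graph of} $\cH$ is the graph $G$ on $V$ formed by the union of the blocks. By (a), two blocks share at most one vertex, so every block is an induced subgraph of $G$. Moreover, every cycle of $G$ of length at most $g$ lies in one block. Otherwise, cutting it at the vertices where the block changes would give a closed nonbacktracking walk of length at most $2g$ in the incidence graph of vertices and blocks, contrary to (a). Any two edges of a $2$-connected graph lie on a common cycle, so we have the following.
\begin{equation}\label{eq:local}
\text{Every $2$-connected subgraph of $G$ on at most $g$ vertices lies in one block.}
\end{equation}
In particular, if all blocks are copies of $F$, then $G$ is $g$-locally $F$.

\subsection{Colouring sparse families}

Removing leaves and long paths is a standard way to colour very sparse graphs (see, for example,~\cite{GGH}). We need a version for blocks and lists.

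Suppose that each vertex $v$ of a set $Y\subseteq V$ has a nonempty list $L(v)$ of colours and is declared either \emph{free} or \emph{bound}. Each bound vertex has a list of size two, one member of which is its \emph{default} colour. For distinct vertices $u,v\in Y$ in a block $e$, colours $\alpha\in L(u)$ and $\beta\in L(v)$ are \emph{compatible} if the subgraph of $e$ induced on $e\cap Y$ has a proper colouring from the lists in which $u$ receives $\alpha$ and $v$ receives $\beta$.

\begin{lemma}\label{lem:list}
Let $\cB$ be a sparse family. Suppose that for all $e\in\cB$, all distinct $u,v\in e\cap Y$ and all $\alpha\in L(u)$:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item if $v$ is free, then $\alpha$ is compatible with more than half of the colours in $L(v)$;
\item if $v$ is bound, then $\alpha$ is compatible with at least one colour in $L(v)$, and with both if $u$ is bound and $\alpha$ is its default colour.
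\end{enumerate}
Then $Y$ has a colouring from the lists that is proper on every block of $\cB$.
\end{lemma}

\begin{proof}
We use induction on $\abs{\cB}$, the empty case being trivial. By hypothesis, any choice of colour for one vertex of $e\cap Y$ extends to all of $e\cap Y$. So if $e$ is a leaf, we apply induction to $\cB\setminus\{e\}$, keep the colour of the joint in $e$ if there is one, and recolour the rest of $e\cap Y$.

Otherwise there is a thread $v_0,e_1,\dots,e_4,v_4$. Apply induction to $\cB\setminus\{e_1,\dots,e_4\}$ and keep the colours of $v_0$ and $v_4$. The other vertices of $Y$ in $e_1\cup\dots\cup e_4$ lie in no further block of $\cB$, so it suffices to colour $v_1,v_2,v_3$ in such a way that consecutive joints have compatible colours. If some $v_i$ with $1\leq i\leq3$ is free, colour the joints one at a time from both ends towards $v_i$. Each of the two joints next to $v_i$ permits more than half of $L(v_i)$, so some colour suits both. If all three are bound, colour $v_1$ compatibly with $v_0$, colour $v_3$ compatibly with $v_4$, and give $v_2$ its default colour.
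\end{proof}

\section{The linear bound}\label{sec:main}

The following proposition contains both Theorem~\ref{thm:cliques} and the nonbipartite case of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:general}
Let $\cF$ be a finite nonempty family of graphs, each with an edge, and let $g\geq4$ and $q$ be positive integers. There is a graph $G$ with $\chi(G)>q$ that is a union of induced copies of members of $\cF$, called blocks, such that every member of $\cF$ occurs, \eqref{eq:local} holds, and the following is true.

Let $F\in\cF$ have chromatic number $k\geq3$, and let $X\subseteq V(G)$ be such that $G[X]$ is $F$-free and every block $e$ satisfies $\chi(e)\leq k$ or $\abs{e\cap X}\leq k$. Then $\chi(G[X])\leq\ceil{3k/2}+1$.
\end{proposition}

Here is the idea. We introduce the parts one at a time, joining each to all its predecessors, and much more sparsely than they were joined to each other. At any moment fewer than $k$ parts of $X$ are alive, so $k$ colours are enough to give each new part a colour that no living part has. This colouring can fail only next to dead parts, where the blocks form a sparse family. We could repair it with about $k$ new colours. We need only half as many, because adding a spare colour $j'$ to an old colour $j$ makes both of them available for the repair. Spare colours play a similar role in precolouring extension~\cite{Alb}.

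\subsection{Proof of Proposition~\ref{prop:general}}

Let $n=q\max_{F\in\cF}\chi(F)$, and take $P=[n]$ and $m=n$. For each $F\in\cF$ and each proper colouring $\theta\colon V(F)\to[n]$ that uses exactly $\chi(F)$ colours, include a type whose level is the largest value of $\theta$. Apply Lemma~\ref{lem:base} with $r=2$, and let $G$ be the graph of the resulting family. Taking $X=V$ in (b) shows that every member of $\cF$ occurs as a block.

\begin{claim}\label{claim:alive}
If $F\in\cF$ and $G[X]$ is $F$-free, then for each $t\in[n]$, fewer than $\chi(F)$ of the indices $1,\dots,t$ are alive at level $t$.
\end{claim}

\begin{proof}
Any $\chi(F)$ such indices are the image of $\theta_\tau$ for a type $\tau$ with $F_\tau=F$ and level $s\leq t$. They are alive at level $s$, so $X$ contains an induced copy of $F$ by (b).
\end{proof}

Suppose that $G$ has a proper $q$-colouring. In each part choose a colour that appears at least $N/q$ times. For any $F\in\cF$, some colour is chosen at least $\chi(F)$ times. Its colour class is $F$-free, and contradicts Claim~\ref{claim:alive} at level $n$. Hence $\chi(G)>q$.

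Now let $F$, $k$ and $X$ be as in the proposition. Note that $e\cap X$ meets at most $k$ parts for every block $e$. By Claim~\ref{claim:alive}, we can choose $\varphi(1),\dots,\varphi(n)\in[k]$ in turn so that
\[
\varphi(i)\neq\varphi(a)\quad\text{whenever $a<i$ and $a$ is alive at level $i-1$.}
\]
Call a vertex $v\in X_i$ \emph{exceptional} if some block contains both $v$ and a vertex of $X_a$, where $a<i$ and $a$ is dead at level $i-1$. The other vertices of $X$ are \emph{ordinary}. From the definitions:
\begin{equation}\label{eq:ordinary}
\text{if a block has ordinary vertices in both $X_a$ and $X_i$, with $a\neq i$, then $\varphi(a)\neq\varphi(i)$.}
\end{equation}
Let $\cB$ be the family of blocks that contain an exceptional vertex. Every block meeting $V_i$ has level at least $i$, so every block in $\cB$ is $2$-close. By (c), $\cB$ is sparse.

Put $h=\ceil{k/2}+1$, so that $3\leq h\leq k$ and $2h\geq k+2$. We will use the $k+h=\ceil{3k/2}+1$ colours $1,\dots,k$ and $1',\dots,h'$. The sets $\{j,j'\}$ with $j\leq h$ are called \emph{pairs}, and their union is the \emph{palette}. Give each ordinary vertex in a part $V_i$ with $\varphi(i)>h$ the colour $\varphi(i)$, and let $Y$ be the rest of $X$. An ordinary vertex in $Y\cap V_i$ is bound, with list $\{\varphi(i),\varphi(i)'\}$ and default colour $\varphi(i)$. An exceptional vertex is free, and its list is the palette.

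\begin{claim}\label{claim:compat}
These lists satisfy the hypotheses of Lemma~\ref{lem:list}.
\end{claim}

\begin{proof}
Fix $e\in\cB$, distinct $u,v\in e\cap Y$, and colours $\alpha\in L(u)$ and $\beta\in L(v)$. Call the nonempty sets $e\cap Y\cap V_i$ \emph{classes}. They are independent and there are at most $k$ of them. A class containing a bound vertex is \emph{tied} to the pair that is the list of this vertex. By \eqref{eq:ordinary}, no two classes are tied to the same pair. We give $u$ and $v$ the colours $\alpha$ and $\beta$, and try to choose one colour for the remaining vertices of each class, with different colours for different classes.

Suppose that $\alpha$ and $\beta$ lie in different pairs. Then every pair has a colour outside $\{\alpha,\beta\}$, so each tied class can take such a colour from its own pair. As $2h\geq k+2$, the other classes can take further distinct colours outside $\{\alpha,\beta\}$. So $\alpha$ and $\beta$ are compatible.

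Suppose instead that $\alpha$ and $\beta$ lie in the same pair, that $v$ is bound, and that either $\alpha\neq\beta$ or $u$ is bound. Give the class of $v$ the colour $\beta$. Give the other classes distinct colours from the other pairs, beginning with the tied classes, each of which uses its own pair. If $\alpha\neq\beta$, then $u$ is the only vertex of colour $\alpha$. If $\alpha=\beta$, then $u$ is bound and so lies in the class of $v$. In both cases the colouring is proper.

Thus, if $v$ is free, then $\alpha$ is compatible with at least $2h-2>h$ of its $2h$ colours. If $v$ is bound, then $\alpha$ is compatible with every $\beta\neq\alpha$ in $L(v)$, and with every $\beta\in L(v)$ when $u$ is bound.
\end{proof}

Colour $Y$ using Lemma~\ref{lem:list}, and consider an edge of $G[X]$. If both ends are ordinary, they have different colours by \eqref{eq:ordinary}. If one end is exceptional, the edge lies in a block of $\cB$. In this case either both ends are in $Y$, and the lemma applies, or exactly one end has a colour in the palette. So the colouring of $G[X]$ is proper, which proves the proposition.\qed

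\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cliques}}

For Theorem~\ref{thm:main} with $\chi(F)\geq3$, take $\cF=\{F\}$. The condition on blocks is then automatic, and $G$ is $g$-locally $F$ by \eqref{eq:local}. The case $\chi(F)=2$ follows from Theorem~\ref{thm:bip}, which we prove in the next section.

For Theorem~\ref{thm:cliques}, take $\cF=\{K_2,\dots,K_\omega\}$ and $g=\omega+2$. Then $\omega(G)=\omega$ by \eqref{eq:local}. Suppose that $H=G[X]$ has clique number $w$, where $2\leq w<\omega$. Then $H$ is $K_{w+1}$-free and meets every block in at most $w$ vertices, so
\[
\chi(H)\leq\ceil{3(w+1)/2}+1=\floor{3w/2}+3.
\]
The case $w\leq1$ is trivial.\qed

\section{Bipartite graphs}\label{sec:bip}

To reach three colours, two default colours must share one spare. We arrange this by basing the template on the shift graph of Erd\H{o}s and Hajnal~\cite{EH}. Shift graphs also underlie the construction in~\cite{NW}, in a different way: there the random graph is built first, and one then passes to its line digraph.

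\subsection{Proof of Theorem~\ref{thm:bip}}

Fix a bipartition of $F$ into a \emph{left} and a \emph{right} side. Let $g\geq4$ and $q\geq1$, put $n=2^q+1$, and let $P=\{(i,j)\colon 1\leq i<j\leq n\}$. We use the elements of $P$, in lexicographic order, as the levels too. For all $i<j<\ell$ include a type with graph $F$ and level $(j,\ell)$ that places the left side in $V_{ij}$ and the right side in $V_{j\ell}$. Apply Lemma~\ref{lem:base} with $r=n+4$. The resulting graph $G$ is $g$-locally $F$, and by (b),
\begin{equation}\label{eq:kill}
\text{if $G[X]$ is $F$-free and $i<j<\ell$, then $(i,j)$ or $(j,\ell)$ is dead at level $(j,\ell)$.}
\end{equation}

Suppose that $G$ has a proper $q$-colouring, and let $\gamma(i,j)$ be a most frequent colour on $V_{ij}$. Applying \eqref{eq:kill} to the colour classes gives $\gamma(i,j)\neq\gamma(j,\ell)$ whenever $i<j<\ell$. It follows that the $n$ sets $\{\gamma(j,\ell)\colon\ell>j\}$, for $j\in[n]$, are distinct. This is impossible as $n>2^q$, so $\chi(G)>q$.

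Now fix $X$ such that $G[X]$ is $F$-free. For $j\in[n]$, let $\lambda(j)$ be the least $\ell$ such that $(j,\ell)$ is alive at level $(j,\ell)$, with $\lambda(j)=\infty$ if there is none. Working down from $n$, choose $\kappa\colon[n]\to\{1,2\}$ such that $\kappa(j)\neq\kappa(\lambda(j))$ whenever $\lambda(j)$ is finite.

For $u,v\in X$, write $u\to v$ if some block has $u$ on its left side and $v$ on its right side. This defines an acyclic digraph on $X$, whose directed paths have fewer than $n$ arcs, and every edge of $G[X]$ is an arc of it. A \emph{source} is a vertex of $X$ with no incoming arc. We define four subsets of $X$.
\begin{itemize}
\item $W$ consists of the vertices that are not sources and lie in some $X_{j\ell}$ with $\ell\neq\lambda(j)$.
\item $Z_0$ consists of the sources that lie on the left side of some block together with a vertex of $W$.
\item $Z$ consists of $Z_0$ and all vertices that can be reached from $W\cup Z_0$ by a directed path with at least one arc.
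\item $U$ consists of the vertices $u\in X\setminus Z$ such that $u\to v$ for some $v\in Z$.
\end{itemize}
Note that no arc leaves $Z$. For $v\in X_{j\ell}\setminus Z$, define
\[
\varphi(v)=\begin{cases}3-\kappa(j)&\text{if }v\in W,\\ \kappa(\ell)&\text{otherwise.}\end{cases}
\]

\begin{claim}\label{claim:sides}
Let $e$ be a block whose left side meets $X$. There is $c\in\{1,2\}$ such that, on $(e\cap X)\setminus Z$, the function $\varphi$ equals $c$ on the left side and $3-c$ on the right side. In particular, $\varphi$ is a proper colouring of $G[X\setminus Z]$.
\end{claim}

\begin{proof}
Let the sides of $e$ lie in $V_{ij}$ and $V_{j\ell}$. Suppose first that the left side meets $W$. Then $j\neq\lambda(i)$, so every vertex of $X$ on the left side is in $W$ or $Z_0$, while every vertex of $X$ on the right side is in $Z$. We can take $c=3-\kappa(i)$.

Otherwise take $c=\kappa(j)$, which is correct for the left side. A vertex $v\in X\setminus Z$ on the right side is not a source. If $\ell\neq\lambda(j)$, then $v\in W$ and $\varphi(v)=3-\kappa(j)$. If $\ell=\lambda(j)$, then $\varphi(v)=\kappa(\lambda(j))=3-\kappa(j)$.
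\end{proof}

Put $Y=U\cup Z$, and let $\cB$ be the family of blocks whose left side meets $Y$.

\begin{claim}\label{claim:close}
Every block in $\cB$ is $(n+4)$-close, so $\cB$ is sparse.
\end{claim}

\begin{proof}
Let $e\in\cB$ have $u\in Y$ on its left side. By the definitions of $Z$ and $U$, we can travel from some $w\in W$ to $u$ in three stages: possibly a move from $w$ to a vertex of $Z_0$ on the same left side of a block; then forwards along fewer than $n$ arcs; and finally, if $u\in U$, backwards along one arc. In the last case the arc ends at a vertex of $Z$ that is not a source, so the second stage has at least one arc. Let $w\in V_{j\ell}$. Then $e$ and all the blocks used on the way have their left sides in parts $V_{i'j'}$ with $j'\geq\ell$. Their levels therefore have first coordinate greater than $j$.

If $\ell<\lambda(j)$, then $(j,\ell)$ is dead at level $t=(j,\ell)$, and these blocks show that $e$ is $(n+3)$-close. If $\ell>\lambda(j)$, put $t=(j,\lambda(j))$. Since $w$ is not a source, it shares a block of level $(j,\ell)>t$ with a vertex in some $X_{ij}$. By \eqref{eq:kill}, $(i,j)$ is dead at level $t$. Adding this block at the start shows that $e$ is $(n+4)$-close.
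\end{proof}

Declare the vertices of $Z$ free, with list $\{1,2,3\}$. Declare each $u\in U$ bound, with list $\{\varphi(u),3\}$ and default colour $\varphi(u)$.

\begin{claim}\label{claim:compat2}
These lists satisfy the hypotheses of Lemma~\ref{lem:list}.
\end{claim}

\begin{proof}
Fix $e\in\cB$, take $c$ from Claim~\ref{claim:sides}, and write $\bar c=3-c$. In $e\cap Y$, all lists on the left contain $\{c,3\}$ and all lists on the right contain $\{\bar c,3\}$, with equality for bound vertices. Precolour two vertices of $e\cap Y$ with $\alpha$ and $\beta$. We try to give the remaining left vertices one colour $a$ and the remaining right vertices one colour $b$.

Suppose that both precoloured vertices are on the left. Unless $\{\alpha,\beta\}=\{\bar c,3\}$, we can take $a=c$ and $b\in\{\bar c,3\}\setminus\{\alpha,\beta\}$. Symmetrically, if both are on the right, the colours are compatible unless $\{\alpha,\beta\}=\{c,3\}$.

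Suppose that $\alpha$ is on the left, $\beta$ is on the right, and $\alpha\neq\beta$. Let $a=c$ if $\beta\neq c$, and $a=3$ otherwise. Let $b=\bar c$ if $\alpha\neq\bar c$, and $b=3$ otherwise. This works unless $(\alpha,\beta)=(\bar c,c)$. In that case the precoloured left vertex is in $Z$. Since no arc leaves $Z$, all vertices of $e\cap Y$ on the right are free, and we can take $a=3$ and $b=c$.

So each colour at one vertex is incompatible with at most one colour at the other. If both vertices are bound, the only possible incompatibility is that they lie on opposite sides and both have colour $3$, which is not a default colour.
\end{proof}

Colour $Y$ using Lemma~\ref{lem:list}, and colour $X\setminus Y$ by $\varphi$. Consider an edge $uv$ of $G[X]$ with $u\to v$. If $u,v\in Y$, the edge lies in a block of $\cB$ and is properly coloured. Otherwise neither end is in $Z$, because $u\in Z$ implies $v\in Z$, and $v\in Z$ implies $u\in Y$. Then $\varphi(u)\neq\varphi(v)$ by Claim~\ref{claim:sides}. Each end has either its $\varphi$-colour or the colour $3$, and an end outside $Y$ has its $\varphi$-colour. Hence $G[X]$ is $3$-colourable.\qed

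\subsection{Proof of Corollary~\ref{cor:exact}}

Theorem~\ref{thm:bip} gives $c(F)\leq3$. Every graph of chromatic number at least three has an induced odd cycle, and every bipartite induced subgraph of an odd cycle is a disjoint union of paths. So $c(F)=3$ unless $F$ is a disjoint union of paths.

If $F$ is a disjoint union of paths, it is an induced subgraph of every cycle of length at least $2\abs{V(F)}$. In a graph of at least this girth, all $F$-free induced subgraphs are therefore forests. Such graphs can have arbitrarily large chromatic number~\cite{Erd}, so $c(F)\leq2$. Finally, a single edge is $F$-free unless $F=K_2$, and $K_2$-free graphs are $1$-colourable.\qed

\section{Hereditary classes and infinite families}\label{sec:classes}

Bria\'nski, Davies and Walczak~\cite{BDW} showed that any function lying above a certain cubic is the optimal $\chi$-bounding function of a hereditary class. Their deduction, applied to Theorem~\ref{thm:cliques}, lowers the cubic to a linear function. Of course, no such function can take a value below $n$ at $n$.

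\begin{corollary}
Let $\psi\colon\mathbb{N}\to\mathbb{N}\cup\{\infty\}$ satisfy $\psi(1)=1$ and $\psi(n)\geq\floor{3n/2}+3$ for $n\geq2$. Then there is a hereditary class $\cC$ with $\sup\{\chi(G)\colon G\in\cC,\ \omega(G)=n\}=\psi(n)$ for all $n$.
\end{corollary}

\begin{proof}
For $s\geq n\geq2$, take a graph from Theorem~\ref{thm:cliques} with clique number $n$ and chromatic number at least $s$. Delete vertices outside a fixed $n$-clique until the chromatic number is exactly $s$, and call the result $G_{n,s}$. Let $\cC$ consist of the induced subgraphs of the graphs $G_{n,s}$ with $n\leq s\leq\psi(n)$. A member of $\cC$ with clique number $n\geq2$ either comes from some $G_{n,s}$ or has chromatic number at most $\floor{3n/2}+3$. The result follows.
\end{proof}

Next, Ne\v{s}et\v{r}il and R\"odl~\cite{NR76} proved that excluding finitely many $2$-connected graphs gives a vertex Ramsey class. Taking $g$ in Theorem~\ref{thm:main} to be the largest order of an excluded graph, we see that all these classes have the stronger property asked about in~\cite[Section~8]{GIPSSTT}.

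\begin{corollary}
Let $\cC$ be defined by finitely many forbidden induced subgraphs, each $2$-connected, and let $F\in\cC$ have an edge. Then $\cC$ contains graphs of arbitrarily large chromatic number whose $F$-free induced subgraphs are all $(\ceil{3\chi(F)/2}+1)$-colourable.
\end{corollary}

Finally, following~\cite{GIPSSTT}, a graph of infinite chromatic number is a \emph{witness} for a family $\cF$ if each of its induced subgraphs of infinite chromatic number contains an induced copy of every member of $\cF$. A family with a witness is \emph{durable}. It is asked in~\cite[Section~7]{GIPSSTT} whether the $k$-colourable graphs form a durable family, and whether the witness can have clique number $k$. Because our bound does not depend on $\abs{V(F)}$, both answers are positive.

\begin{corollary}
For every $k\geq2$, the family of finite $k$-colourable graphs has a witness with clique number $k$. Hence every family of finite graphs of bounded chromatic number is durable.
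\end{corollary}

\begin{proof}
For $s\geq k$, let $F_s$ be the disjoint union of one copy of each $k$-colourable graph with at most $s$ vertices, so that $\chi(F_s)=\omega(F_s)=k$. Apply Theorem~\ref{thm:main} to $F_s$ to obtain a finite graph $G_s$ with $\omega(G_s)=k$ and $\chi(G_s)\geq s$. Let $G$ be the disjoint union of the $G_s$. If an induced subgraph $H$ of $G$ has infinite chromatic number, then $\chi(H\cap G_s)>\ceil{3k/2}+1$ for infinitely many $s$. So $H$ contains infinitely many of the $F_s$, and with them every finite $k$-colourable graph.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have found $c(F)$ exactly for bipartite $F$, but for other graphs only up to a factor of $3/2+o(1)$. In particular, we have neither proved nor disproved the nonbipartite case of Ne\v{s}et\v{r}il's conjecture. The following is the natural next step.

\begin{question}
Is $c(F)\leq\chi(F)$ for every nonbipartite graph $F$? Is it at least true that $c(F)\leq(1+o(1))\chi(F)$?
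\end{question}

The first open case is the triangle, for which the bound $c(K_3)\leq4$ of~\cite{CHMS} is better than ours.

We expect that a positive answer would need a different template from the one in Section~\ref{sec:main}, for the following heuristic reason. With $k=\chi(F)$, an $F$-free set may contain most of $k-1$ early parts, along with many large pieces of late blocks, each vertex of which has neighbours in all of those parts. The pieces need about $k$ colours. Each colour beyond the first $k-1$ seems to make only two colours available to them, which leads to a total of about $3k/2$. We do not know whether a similar obstruction is present in every graph of bounded clique number and large chromatic number.

\begin{thebibliography}{99}
\small

\bibitem{Alb} M.~O. Albertson, You can't paint yourself into a corner, \emph{J. Combin. Theory Ser. B} \textbf{73} (1998), 189--194.

\bibitem{BDW} M.~Bria\'nski, J.~Davies and B.~Walczak, Separating polynomial $\chi$-boundedness from $\chi$-boundedness, \emph{Combinatorica} \textbf{44} (2024), 1--8.

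\bibitem{CHMS} A.~Carbonero, P.~Hompe, B.~Moore and S.~Spirkl, A counterexample to a conjecture about triangle-free induced subgraphs of graphs with large chromatic number, \emph{J. Combin. Theory Ser. B} \textbf{158} (2023), 63--69.

\bibitem{Erd} P.~Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} \textbf{11} (1959), 34--38.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, On chromatic number of graphs and set-systems, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{17} (1966), 61--99.

\bibitem{GGH} A.~Galluccio, L.~A. Goddyn and P.~Hell, High-girth graphs avoiding a minor are nearly bipartite, \emph{J. Combin. Theory Ser. B} \textbf{83} (2001), 1--14.

\bibitem{GIPSSTT} A.~Gir\~ao, F.~Illingworth, E.~Powierski, M.~Savery, A.~Scott, Y.~Tamitegama and J.~Tan, Induced subgraphs of induced subgraphs of large chromatic number, \emph{Combinatorica} \textbf{44} (2024), 37--62.

\bibitem{JSS} B.~Janzer, R.~Steiner and B.~Sudakov, Chromatic number and regular subgraphs, arXiv:2410.02437 (2024).

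\bibitem{LM} C.~Liu and B.~Meng, A disproof of the El-Zahar--Erd\H{o}s conjecture, arXiv:2611.24735 (2026).

\bibitem{NR76} J.~Ne\v{s}et\v{r}il and V.~R\"odl, Partitions of vertices, \emph{Comment. Math. Univ. Carolin.} \textbf{17} (1976), 85--95.

\bibitem{NW} T.~Nguyen and B.~Walczak, On the solution to the Erd\H{o}s--Hajnal problem on high-girth high-chromatic subgraphs, arXiv:2609.40192 (2026).

\bibitem{PRS} L.~Pyber, V.~R\"odl and E.~Szemer\'edi, Dense graphs without 3-regular subgraphs, \emph{J. Combin. Theory Ser. B} \textbf{63} (1995), 41--54.

\bibitem{SS20} A.~Scott and P.~Seymour, A survey of $\chi$-boundedness, \emph{J. Graph Theory} \textbf{95} (2020), 473--504.

\end{thebibliography}

\end{document}
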